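\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tri}{\mathrm{Tri}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
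\newtheorem*{assumption}{UOV assumption}

\begin{document}

\title{On the Threshold $r=2n$ for Commuting Extensions\\ and Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em commuting extension} of size $r$ of matrices $A_1,\ldots,A_p$ of size $n$ is a tuple of commuting matrices of size $r$ with the $A_k$ as top left corners. Diagonalisable extensions correspond to rank decompositions of the tensor with slices $I,A_1,\ldots,A_p$. On generic inputs, the known efficient algorithms for both problems stop just short of $r=2n$. For a bounded number of slices, we show that this threshold belongs to the problems and not only to the known methods. There are three results:
\begin{itemize}
\item[(i)] An unconditional lower bound. In characteristic 0, a nonzero polynomial that vanishes on all $b\times c\times p$ tensors of rank at most $r\geq b+c$ has degree at least $(r-b-c)^2/(64p^2)$. For $n \times n \times p$ tensors with $p$ a large constant, the least degree of an equation therefore jumps from $\Theta(n)$ to $\Theta(n^2)$ at $r=2n$.
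\item[(ii)] A reduction. Every equation for rank $(2+\epsilon)n$ projects to an equation for tuples of matrices with a large hidden block of zeros.
\item[(iii)] A hardness theorem. An efficient algebraic algorithm for generic diagonalisable extensions of size $(2+\epsilon)n$, or for rank detection at that rank, would distinguish the public keys of Unbalanced Oil and Vinegar signatures from random quadratic systems.
\end{itemize}
\end{abstract}

\newpage

\section{Introduction}

Let $A_1,\ldots,A_p \in M_n(K)$, where $K$ is a field. Matrices $Z_1,\ldots,Z_p \in M_r(K)$ form a {\em commuting extension} of this tuple if they commute pairwise and have the block form
$$Z_k=\begin{pmatrix} A_k & * \\ * & * \end{pmatrix}.$$
The extension is {\em diagonalisable} if every $Z_k$ is. Such extensions underlie Strassen's lower bound on tensor rank~\cite{strassen83}, and they are used to construct cubature formulas~\cite{degani05}. We write $\cE_r(n,p)$ for the set of tuples that have a diagonalisable extension of size $r$.

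We identify a tensor of format $b\times c\times p$ with the tuple of its $p$ slices, which are $b \times c$ matrices. The set of tensors of rank at most $r$ is denoted $\cS_r(b,c,p)$. The sets $\cE_r(n,p)$ and $\cS_r(n,n,p+1)$ differ essentially by the normalisation of one slice to the identity (Section~\ref{sec:background}).

Koiran~\cite{koiran24} gave an efficiently checkable criterion for the minimality and uniqueness of a commuting extension, together with a matching algorithm. Both apply to a generic point of $\cE_r(n,p)$ when $r\leq 4n/3$, and they led to the first efficient algorithm for generic overcomplete tensors of order~3~\cite{koiran25}. Kothari, Moitra and Wein~\cite{kmw} then reached $r=(2-\epsilon)n$ for both problems, using a number of slices that depends only on $\epsilon$.

Progress has stopped there. Every tuple has a nilpotent extension of size $2n$, and Koiran asks whether one can get past $2n$ by considering only diagonalisable extensions~\cite[Section~2]{koiran24}. Kothari, Moitra and Wein ask whether larger ranks are out of reach of efficient algorithms. In this paper we give a sharp answer when the number of slices is bounded: the threshold is $2n$. This is unconditional for the degree of equations, and it rests on a cryptographic assumption for running time.

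\subsection{Our results}

An {\em equation} for a set is a nonzero polynomial that vanishes on it. Equations are the natural object here, because an algebraic algorithm that finds generic decompositions, or certifies that they are minimal, must evaluate one along the way (Lemma~\ref{lem:trees}). Our first theorem makes no assumption on the form of the equation.

\begin{theorem} \label{th:degree}
Let $K$ be a field of characteristic 0 and let $p \geq 2$.
\begin{itemize}
\item[(i)] For $r\geq b+c$, every equation for $\cS_r(b,c,p)$ has degree at least
$$\frac{(r-b-c)^2}{64p^2}.$$
\item[(ii)] For $r\geq 2n$, every equation for $\cE_r(n,p)$ has degree at least
$$\frac{(r-2n)^3}{512(p+1)^3n}.$$
\end{itemize}
\end{theorem}

For constant $p$, both the threshold and the order of growth are optimal.

\begin{corollary} \label{cor:jump}
Fix $\epsilon>0$ and $p>4/\epsilon$. In characteristic 0, the least degree of an equation for $\cS_r(n,n,p)$ is
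\begin{itemize}
\item[(i)] $\Theta(n)$ when $n\leq r\leq(2-\epsilon)n$;
\item[(ii)] $\Theta(n^2)$ when $(2+\epsilon)n\leq r\leq (p/2-\epsilon)n$.
\end{itemize}
\end{corollary}

The second range extends almost to the generic rank, which is about $pn/2$. Theorem~\ref{th:degree} applies in particular to minors. Take any matrix whose entries are polynomials of degree $e$ in the tensor, and whose rank drops on $\cS_r(n,n,p)$ for some $r\geq(2+\epsilon)n$. Whatever the reason for the drop, the matrix has size $\Omega(n^2/e)$. Below the threshold, $e=1$ and size $O(n)$ suffice.

A degree bound does not exclude polynomial time, so we also give a reduction. Let $\cZ(m,q,\delta)$ be the set of tuples $(A_1,\ldots,A_q)\in M_m(K)^q$ with a {\em hidden zero block}. This means that there are subspaces $X,Y\subseteq K^m$ of dimension at least $(1/2-\delta)m$ such that $y^TA_kx=0$ for all $x\in X$, $y\in Y$ and all~$k$. An {\em affine projection} of a polynomial $P$ is a polynomial $P\circ\varphi$, where $\varphi$ is an affine map.

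\begin{theorem} \label{th:projection}
For all $p\geq 2$ and $0<\epsilon\leq 1$ there are constants $q \in \mathbb{N}$, $\delta>0$ and $0<\eta<1$ with the following property. Let $P$ be an equation for $\cS_r(n,n,p)$, where $r\geq\lfloor(2+\epsilon)n\rfloor$, over a field with more than $\deg P+3n$ elements. Then for every integer $m\in[\eta n/2,\eta n]$, some affine projection of $P$ is an equation for $\cZ(m,q,\delta)$.
\end{theorem}

Hidden zero blocks are the trapdoor of the Unbalanced Oil and Vinegar (UOV) signature scheme~\cite{kpg99}. A public key consists of $o$ random quadratic forms in $m$ variables that vanish on a secret subspace of dimension~$o$. Kipnis and Shamir broke the case $m=2o$~\cite{ks98}. The cost of their attack grows exponentially with $m-2o$, and no efficient attack is known when $o/m$ is a constant below $1/2$. We use the decisional form of the problem, as in~\cite{beullens21}. A closely related planted problem is studied in~\cite{lqtz26}.

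\begin{assumption}
Fix any $0<\delta<1/2$ and set $o=\lceil(1/2-\delta)m\rceil$. Over odd prime fields whose order has polynomially many bits, Boolean circuits of polynomial size cannot distinguish a public key with parameters $(m,o)$ from $o$ uniformly random quadratic forms in $m$ variables.
\end{assumption}

The assumption is made for every constant $\delta$, so it is stronger than the security of any one choice of parameters.

Our model of computation is that of~\cite{koiran24}. An {\em efficient algorithm} is a family of computation trees over $\cc$ of polynomial depth. The trees use arithmetic operations, equality tests and the constant~1.

\begin{theorem} \label{th:hard}
Fix $p\geq 2$ and $\epsilon>0$, and let $r=r(n)\geq(2+\epsilon)n$. The UOV assumption implies the following.
\begin{itemize}
\item[(i)] Neither $\cS_r(n,n,p)$ nor $\cE_r(n,p)$ has equations computed by constant-free arithmetic circuits of polynomial size.
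\item[(ii)] If $r\leq((p+1)/2-\epsilon)n$, no efficient algorithm computes a diagonalisable commuting extension of size $r$ of a generic point of $\cE_r(n,p)$.
\item[(iii)] No efficient algorithm accepts a generic point of $\cE_{r+1}(n,p)$ and rejects all of $\cE_r(n,p)$. The same holds for $\cS_{r+1}(n,n,p)$ and $\cS_r(n,n,p)$.
\end{itemize}
\end{theorem}

Part (iii) says that beyond $2n$ there is no efficiently checkable criterion of minimality like the one in~\cite{koiran24}. For tensors it rules out rank detection. The same task is solved in this model up to $(2-\epsilon)n$ in~\cite{kmw}. A version of (i) for small finite fields is given in Remark~\ref{rem:small}.

\subsection{Earlier barriers}

The known obstructions concern one style of proof. In that style, a tensor is mapped linearly to a matrix, and the rank of the matrix is bounded term by term along a decomposition. Koszul flattenings~\cite{lo15} are the main example. Such proofs cannot certify superlinear rank~\cite{egow18,gmow19,buczynski26}, and Lovitz~\cite{lovitz26} recently showed that they stop below $2n$ in format $n\times n\times n$. Kothari, Moitra and Wein proved the limit $b+c$ for flattenings of Koszul--Young type. They also proved a limit $C(e)n$ for flattenings of degree $e$ that are additive over the decomposition~\cite{kmw}.

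As pointed out in~\cite{kmw,lovitz26}, these results leave open a matrix whose rank drops for some other reason. Nonlinear flattenings that escape the classical barrier do exist, as Dole\v{z}\'alek and Micha{\l}ek have shown~\cite{dm26}.

Our theorems apply to arbitrary polynomials. They are barriers to algebraically natural proofs in the sense of~\cite{fsv18,gkss17}. For the degree, the only general lower bound we know in the literature is $r+1$ (see~\cite{lm04}). Equations of polynomial degree exist by a counting argument of Kumar and Volk~\cite{kv21}. The low-degree lower bounds of Wein~\cite{wein23} address a different question, namely the approximate recovery of random components at rank about $n^{3/2}$.

\subsection{Methods}

For Theorem~\ref{th:degree} we differentiate an equation along the set of tensors of low rank. This produces a normal vector that depends polynomially on the factors of the decomposition. We cut its coefficient tensor between the row factors and the column factors, and obtain a linear space of very large matrices.

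A computation with a Casimir operator shows that, if the degree is small, certain matrices in this space have small rank. A moment computation shows that these ranks cannot all be small. The two estimates cross exactly at $r=b+c$. The second one follows the scaling and fourth moment argument that Lovitz~\cite{lovitz26} used for linear flattenings. We replace his average over spheres by an average over the quadratic phase vectors of~\cite{wf89}.

For Theorem~\ref{th:projection} we use the Leibniz rule to show that a block diagonal tensor with many blocks has rank close to $2n$. It then suffices to make a generic tensor look block diagonal. A hidden zero block only makes it look block triangular. We remove the remaining block by a hybrid argument, in which its rows and its columns shrink in turn.

\subsection{Further work}

Two limitations should be stated. First, the bound of Theorem~\ref{th:degree}(i) at $r=(2+\epsilon)n$ is superlinear only for $p=o(\sqrt n)$, and Theorems~\ref{th:projection} and~\ref{th:hard} need constant $p$. We therefore do not settle the format $n\times n\times n$. We do show that an equation of linear degree beyond $(2+\epsilon)n$ in that format would have to involve $\Omega(\sqrt n)$ slices.

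Second, Theorem~\ref{th:hard} covers decomposition algorithms that compute an extension and then diagonalise it, as in~\cite{koiran25}. It does not cover the unrestricted use of root finding, or tests of inequalities. It would also be interesting to find the exact threshold for each fixed $p$.

\subsection{Organization of the paper}

Section~\ref{sec:background} relates extensions, tensors and algorithms. Theorem~\ref{th:degree} and its corollary are proved in Section~\ref{sec:degree}. Section~\ref{sec:reduction} is independent of Section~\ref{sec:degree} and proves Theorem~\ref{th:projection}. We deduce Theorem~\ref{th:hard} in Section~\ref{sec:uov}.

\section{Extensions, tensors and equations} \label{sec:background}

A tensor has rank at most $r$ if and only if its slices can be written $T_k=UD_kV$, where the $D_k$ are diagonal of size $r$. Likewise, a tuple lies in $\cE_r(n,p)$ if and only if
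$$A_k=UD_kV \quad\text{with}\quad UV=I_n.$$
Indeed, if $Z_k=R^{-1}D_kR$, take for $U$ the first $n$ rows of $R^{-1}$ and for $V$ the first $n$ columns of $R$. Conversely, obtain $R$ by appending to $V$ a basis of $\ker U$. A {\em generic point} of $\cE_r(n,p)$ is one obtained from a generic choice of $R,D_1,\ldots,D_p$, as in~\cite{koiran24}.

\begin{lemma} \label{lem:dictionary}
Let $K$ be infinite, let $r \geq n$, and let $Q$ vanish on $\cE_r(n,p)$. Then $Q(T_0^{-1}T_1,\ldots,T_0^{-1}T_p)=0$ for every $(T_0,\ldots,T_p)\in\cS_r(n,n,p+1)$ with $T_0$ invertible.
\end{lemma}
\begin{proof}
Write $T_k=UD_kV$. If $D_0$ is invertible, then $T_0^{-1}T_k=U'(D_0^{-1}D_k)V$ with $U'=T_0^{-1}UD_0$, and $U'V=I_n$. The general case follows by density.
\end{proof}

Clearing denominators thus turns an equation for $\cE_r(n,p)$ into one for $\cS_r(n,n,p+1)$. The circuit size grows only polynomially.

\begin{lemma} \label{lem:trivial}
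Over an infinite field, every equation for $\cS_r(b,c,p)$ has degree at least $r+1$.
\end{lemma}
\begin{proof}
Let $P \neq 0$ have degree at most $r$. A monomial of $P$ involves at most $r$ entries, and $P$ is not identically zero on the tensors supported on these entries. Such tensors have rank at most $r$.
\end{proof}

The next lemma is the standard generic path argument. We assume that a computation tree tests each divisor before dividing by it.

\begin{lemma} \label{lem:trees}
Let $\cX\subseteq\cX'\subseteq\cc^M$ be irreducible varieties. Suppose that a computation tree of depth $t$ gives different answers at generic points of $\cX$ and of $\cX'$. Then $\cX$ has an equation with a constant-free circuit of size $O(t)$.
\end{lemma}
\begin{proof}
The generic points of an irreducible variety all follow one path. Consider the first test at which the paths of $\cX$ and $\cX'$ separate. Carrying numerators and denominators, write the tested value as $f/g$. Here $f$ and $g$ have division-free circuits of size $O(t)$, and $g$ vanishes identically on neither variety. Hence $f$ vanishes identically on exactly one of them, and this must be $\cX$.
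\end{proof}

\section{The degree of equations} \label{sec:degree}

The existence of an equation of a given degree for $\cS_r$ or $\cE_r$ amounts to the solvability of a linear system with rational coefficients. We may therefore take $K=\cc$ in this section.

\subsection{Polynomial kernel vectors} \label{sec:kernel}

We need two classical facts on representations (see~\cite{fh91}). Let $S_\lambda$ be the Schur functor of a partition $\lambda$.

The first fact is Cauchy's formula. Let $U=(u_{xj})$ be a $t\times b$ matrix of variables. Under $GL_t\times GL_b$,
$$\cc[U]=\bigoplus_\lambda S_\lambda(\cc^t)\otimes S_\lambda(\cc^b).$$
We say that a polynomial has {\em width at most $d$} if it lies in the sum of the terms with $\lambda_1\leq d$. This sum is finite dimensional and is stable under $GL_b$. In particular, a highest weight vector of weight $\lambda$ for $GL_t$ has width at most $\lambda_1$.

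For the second fact, let $e_{jj'}$ be the matrix units of $\mathfrak{gl}_b$, and let $E_{jj'}$ be their action on $S_\lambda(\cc^b)$. By Pieri's rule, $\cc^b\otimes S_\lambda(\cc^b)$ is the sum of the $S_\mu(\cc^b)$ where $\mu$ is obtained by adding a box to $\lambda$ in some row $x\leq b$. On this summand, the operator
$$\Omega=\sum_{j,j'}e_{jj'}\otimes E_{j'j}$$
is the scalar $\lambda_x-x+1$. Indeed, $2\Omega$ is the Casimir operator of the tensor product minus the Casimir operators of the two factors, and the Casimir operator of $S_\lambda(\cc^b)$ is the scalar $\sum_x\lambda_x(\lambda_x+b+1-2x)$. Consequently,
\begin{equation} \label{eq:content}
\text{every eigenvalue of $\Omega$ lies in } [1-b,\lambda_1].
\end{equation}

\begin{lemma} \label{lem:kernel}
Let $U_1,\ldots,U_L$ be $t\times b$ matrices of independent variables. Let $F_i\subseteq\cc[U_i]$ be the space of polynomials of width at most $d_i$, and let $F=F_1\otimes\cdots\otimes F_L$. Set $\cH=F^b$ and $\cH_i=\{f\in\cH : U_if=0\}$. Every subspace $\cU\subseteq\cH$ satisfies
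$$t\sum_{i=1}^L\dim(\cU\cap\cH_i)\leq\Bigl(b+\sum_{i=1}^L d_i\Bigr)\dim\cU.$$
\end{lemma}
\begin{proof}
Write $U_i=(u^i_{xj})$. The action of $\mathfrak{gl}_b$ through the variables of $U_i$ is given by $E^i_{j'j}=\sum_xu^i_{xj'}\,\partial/\partial u^i_{xj}$. Let $\Omega_i$ be the corresponding operator on $\cH=\cc^b \otimes F$, so that
$$(\Omega_if)_j=\sum_{j'}E^i_{j'j}f_{j'}.$$
Give the polynomials the Hermitian product for which the monomials $u^\gamma$ are orthogonal, with squared norm $\gamma!$. Multiplication by a variable is then adjoint to differentiation in that variable. Hence each $\Omega_i$ is self-adjoint.

By~(\ref{eq:content}), the operator $N_i=d_i-\Omega_i$ is positive semidefinite. The sum $\sum_i\Omega_i$ is the operator $\Omega$ for the diagonal action of $\mathfrak{gl}_b$ on $F$, which is again a polynomial representation. Applying~(\ref{eq:content}) to it gives
\begin{equation} \label{eq:sumN}
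\sum_iN_i\leq b+\sum_id_i.
\end{equation}

Now let $f\in\cH_i$, so that $\sum_{j'}u^i_{xj'}f_{j'}=0$ for every row $x$. Differentiate this identity with respect to $u^i_{xj}$ and sum over $x$. The result is $tf_j+(\Omega_if)_j=0$. Thus $N_i$ acts on $\cH_i$ as the scalar $t+d_i$.

Let $\pi$ be the orthogonal projection onto $\cU$. Compute $\tr(\pi N_i)$ in an orthonormal basis of $\cU$ that extends one of $\cU\cap\cH_i$. Since $N_i$ is positive semidefinite, we get $\tr(\pi N_i)\geq t\dim(\cU\cap\cH_i)$. Sum over $i$ and use~(\ref{eq:sumN}).
\end{proof}

\subsection{Ranks in a linear space of matrices} \label{sec:design}

Fix an odd prime $\ell$ with $p\leq\ell\leq2p$. Set $\zeta=e^{2\pi \sqrt{-1}/\ell}$ and $L=\ell^2\leq 4p^2$. Let $w_1,\ldots,w_L\in\cc^p$ be the vectors
\begin{equation} \label{eq:design}
(\zeta^{uk+vk^2})_{k=1,\ldots,p},\qquad u,v\in\mathbb{Z}/\ell\mathbb{Z}.
\end{equation}
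For a tuple $X=(X_1,\ldots,X_p)$ of linear maps and a vector $w \in \cc^p$, let $X[w]$ be the combination of the $X_k$ whose coefficients are the coordinates of~$w$. For a subspace $\cY$, write $X\cY=\sum_kX_k\cY$.

We use the following consequence of King's semistability criterion~\cite{king94}. Let $X_k:\cc^\alpha\to\cc^\beta$ be linear maps such that $\dim X\cY\geq(\beta/\alpha)\dim\cY$ for every subspace $\cY$. Then the closure of the $SL_\alpha\times SL_\beta$ orbit of $X$ does not contain~0. A point $\tilde X$ of least norm in this closure is critical for the norm on its orbit. Hence, after multiplication by a scalar,
\begin{equation} \label{eq:scaled}
\sum_k\tilde X_k\tilde X_k^*=\frac{I_\beta}{\beta},\qquad \sum_k\tilde X_k^*\tilde X_k=\frac{I_\alpha}{\alpha}.
\end{equation}

\begin{lemma} \label{lem:design}
Let $X_1,\ldots,X_p$ be linear maps between two finite dimensional spaces, not all zero. Let $\alpha_0$ be the codimension of their common kernel, and let $\beta_0$ be the dimension of the sum of their images. There is a subspace $\cY$ with $X\cY\neq0$ such that
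$$\frac1L\sum_{i=1}^L\dim X[w_i]\cY\geq\frac{\alpha_0}{\alpha_0+\beta_0}\dim X\cY.$$
\end{lemma}
\begin{proof}
Fix a complement of the common kernel. Among its nonzero subspaces, choose $\cY$ to maximise $\dim\cY/\dim X\cY$. Set $\alpha=\dim\cY$ and $\beta=\dim X\cY$, so that $\alpha/\beta\geq\alpha_0/\beta_0$.

By maximality, the restricted maps $\cY\to X\cY$ satisfy King's condition. Let $\tilde X$ be as in~(\ref{eq:scaled}). Rank cannot increase in a limit, so $\dim X[w_i]\cY\geq\rk\tilde X[w_i]$.

Set $Y_i=\tilde X[w_i]\tilde X[w_i]^*$, and let $\mathbb{E}$ denote the average over $i$. Averaging over $u$ in~(\ref{eq:design}) gives $\mathbb{E}\tr Y_i=\sum_k\tr(\tilde X_k\tilde X_k^*)=1$.

In $\mathbb{E}\tr Y_i^2$, the term $\tr(\tilde X_k\tilde X_l^*\tilde X_{k'}\tilde X_{l'}^*)$ has coefficient 1 if
$$k+k'\equiv l+l' \quad\text{and}\quad k^2+k'^2\equiv l^2+l'^2 \pmod\ell,$$
and it has coefficient 0 otherwise. Since $\ell$ is odd and $p\leq\ell$, these congruences force $\{k,k'\}=\{l,l'\}$. Therefore
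$$\mathbb{E}\tr Y_i^2=\tr\Bigl(\sum_k\tilde X_k\tilde X_k^*\Bigr)^2+\tr\Bigl(\sum_k\tilde X_k^*\tilde X_k\Bigr)^2-\sum_k\tr(\tilde X_k\tilde X_k^*)^2\leq\frac1\beta+\frac1\alpha.$$
We have $\tr Y_i\leq(\rk Y_i)^{1/2}(\tr Y_i^2)^{1/2}$. By the Cauchy--Schwarz inequality it follows that $1\leq(\mathbb{E}\rk Y_i)(\mathbb{E}\tr Y_i^2)$. Thus
$$\mathbb{E}\rk \tilde X[w_i] \geq\frac{\alpha}{\alpha+\beta}\,\beta\geq\frac{\alpha_0}{\alpha_0+\beta_0}\,\beta. \qedhere$$
\end{proof}

\subsection{Tensors: proof of Theorem~\ref{th:degree}(i)}

Set $\Delta=r-b-c$. If $\Delta<2L$, the claimed bound is at most $\Delta/8$, and it follows from Lemma~\ref{lem:trivial}. We therefore assume that $\Delta\geq2L$, and we set
$$t=\lfloor r/L\rfloor,\qquad s=\lfloor\Delta/(2L)\rfloor-1.$$
Note that $0\leq s<t$. Consider the tensors
\begin{equation} \label{eq:family}
T(U,V)=\sum_{i=1}^Lw_i\otimes U_i^TV_i,\qquad U_i\in M_{t,b}(\cc),\ V_i\in M_{t,c}(\cc).
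\end{equation}
They have rank at most $Lt\leq r$. It is enough to bound from below the least degree $D$ of an equation $P$ for this smaller family.

\medskip
{\em Step 1: the normal vector.} Let $G_k(U,V)$ be the $b\times c$ matrix of partial derivatives of $P$ with respect to the entries of the $k$-th slice, evaluated at $T(U,V)$. By the minimality of $D$, the tuple $G=(G_1,\ldots,G_p)$ is not identically zero. Its entries have degree less than $D$ in $U$, and degree less than $D$ in $V$. Differentiating the identity $P(T(U,V))=0$ with respect to $V_i$ and to $U_i$ gives
\begin{equation} \label{eq:normal}
U_i\,G[w_i]=0,\qquad V_i\,G[w_i]^T=0\qquad(i=1,\ldots,L).
\end{equation}
From now on we use only the degree bounds and the equations~(\ref{eq:normal}).

\medskip
{\em Step 2: reducing the width.} The polynomial solutions of~(\ref{eq:normal}) that obey these degree bounds form a nonzero finite dimensional space. This space is stable under the group $(GL_t)^{2L}$, which acts separately on the rows of each $U_i$ and each $V_i$. We may therefore assume that $G$ is a highest weight vector.

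Let $\lambda^i$ and $\mu^i$ be the weights of $G$ for $U_i$ and $V_i$. They are partitions with $\sum_i|\lambda^i|\leq D$ and $\sum_i|\mu^i|\leq D$. The numbers $d_i=\lambda^i_{s+1}$ and $d'_i=\mu^i_{s+1}$ therefore satisfy
\begin{equation} \label{eq:widths}
\sum_id_i\leq\frac{D}{s+1},\qquad\sum_id'_i\leq\frac{D}{s+1}.
\end{equation}

Substitute constants for the first $s$ rows of every $U_i$ and $V_i$, in such a way that $G$ remains nonzero. From now on, $U_i$ and $V_i$ denote the matrices formed by the other $t-s$ rows. The equations~(\ref{eq:normal}) still hold for them.

As a polynomial in $U_i$, each nonzero entry of $G$ has degree $\lambda^i_x$ in the row that was numbered~$x$. It is still killed by the raising operators of $GL_{t-s}$. So it is a highest weight vector of weight $(\lambda^i_{s+1},\ldots,\lambda^i_t)$, and it has width at most $d_i$. In the same way it has width at most $d'_i$ in $V_i$.

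\medskip
{\em Step 3: comparing ranks.} Let $\cH$ and $\cH_i$ be the spaces of Lemma~\ref{lem:kernel} for the matrices $U_i$ and the widths $d_i$. Let $\cH'$ and $\cH'_i$ be the corresponding spaces for the matrices $V_i$ and the widths $d'_i$. By Step~2, each $G_k$ is an element of $\cH\otimes\cH'$. We view it as a linear map $X_k:(\cH')^*\to\cH$.

The equations~(\ref{eq:normal}) say that the image of $X[w_i]$ lies in $\cH_i$, and that the image of its transpose lies in $\cH'_i$. Take $\alpha_0$, $\beta_0$ and $\cY$ from Lemma~\ref{lem:design}, and set $\cU=X\cY$. Then $X[w_i]\cY\subseteq\cU\cap\cH_i$. Lemmas~\ref{lem:kernel} and~\ref{lem:design} together give
$$\frac{\alpha_0}{\alpha_0+\beta_0}\leq\frac{b+\sum_id_i}{L(t-s)}.$$
Transposing the $X_k$ exchanges $\alpha_0$ and $\beta_0$, so we also have
$$\frac{\beta_0}{\alpha_0+\beta_0}\leq\frac{c+\sum_id'_i}{L(t-s)}.$$
Add these two inequalities and use~(\ref{eq:widths}):
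$$b+c+\frac{2D}{s+1}\geq L(t-s)\geq r-L(s+1)\geq b+c+\frac\Delta2.$$
Since $s+1\geq\Delta/(4L)$, we conclude that $D\geq\Delta^2/(16L)\geq\Delta^2/(64p^2)$. \qed

\subsection{Extensions: proof of Theorem~\ref{th:degree}(ii)}

Clearing denominators naively in Lemma~\ref{lem:dictionary} multiplies the degree by $n$, which is too much. We first modify the equation so that it has a pole of low order.

Call a tuple $E=(vy_1^T,\ldots,vy_p^T)$, with $v,y_k\in\cc^n$, a {\em thin direction}. For a nonzero polynomial $Q$ on $M_n(\cc)^p$, let $\deg_1Q$ be the largest degree in $z$ of $Q(A+zE)$, over all tuples $A$ and all thin directions $E$. Fix a direction that attains this maximum, and take the coefficient of $z^{\deg_1Q}$. It is a nonzero polynomial in $A$ of degree at most $\deg Q-\deg_1Q$. By interpolation, it is a linear combination of translates $Q(A+zE)$.

Let $Q$ be an equation of degree $D$ for $\cE_r(n,p)$. We may assume that $\Delta=r-2n$ is positive. Set $\rho=\lfloor\Delta/(2p)\rfloor$. Iterating the construction above gives nonzero polynomials $Q=Q_0,Q_1,\ldots,Q_\rho$ with $\sum_i\deg_1Q_i\leq D$. One of them, say $Q'$, satisfies
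$$e:=\deg_1Q'\leq\frac D{\rho+1}\leq\frac{2pD}{\Delta}.$$
Moreover, $Q'$ is a linear combination of translates $Q(A+E)$ in which every $E_k$ has rank at most $\rho$. Define
$$P(T_0,\ldots,T_p)=\det(T_0)^e\,Q'(T_0^{-1}T_1,\ldots,T_0^{-1}T_p).$$

We claim that $P$ is a polynomial. Let $\mu$ be the leading principal minor of order $n-1$ of $T_0$. The block inversion formula gives $T_0^{-1}=J+(\det T_0)^{-1}vy^T$, where the entries of $J$, $v$ and $y$ have only powers of $\mu$ as denominators. By the definition of $e$, the denominator of $P$ divides a power of $\mu$. It also divides a power of $\det T_0$. Since $\mu$ and $\det T_0$ are coprime, the claim follows. The polynomial $P$ is nonzero, and it is homogeneous of degree $ne$.

Finally, let $T$ have rank at most $r-p\rho$, with $T_0$ invertible. If the $E_k$ have rank at most $\rho$, the tensor $(T_0,T_1+T_0E_1,\ldots,T_p+T_0E_p)$ has rank at most $r$. Lemma~\ref{lem:dictionary} then gives $P(T)=0$. By density, $P$ is an equation for $\cS_{r-p\rho}(n,n,p+1)$.

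Since $r-p\rho\geq2n+\Delta/2$, part~(i) yields $ne\geq\Delta^2/(256(p+1)^2)$. Hence $D\geq\Delta^3/(512p(p+1)^2n)$. \qed

\subsection{Proof of Corollary~\ref{cor:jump}}

The lower bounds are Lemma~\ref{lem:trivial} and Theorem~\ref{th:degree}.

For the upper bound in (i), we use the rank detection theorem of~\cite[Section~2.2]{kmw}. It provides a matrix $M(T)$ that depends linearly on $T$, and an integer $\gamma\leq2^p$, with two properties:
\begin{itemize}
\item[(a)] $\rk M(T)\leq\gamma\rk T$ for every $T$;
\item[(b)] $\rk M(T)=\gamma r'$ for a generic $T$ of rank $r'\leq(2-4/p)n-p$.
\end{itemize}
For large $n$ we may take $r'=r+1$ in (b). Some minor of $M(T)$ of order $\gamma r+1$ is then an equation for $\cS_r(n,n,p)$.

For the upper bound in (ii), we count dimensions as in~\cite{kv21}. There are $M=pn^2$ entries. The set $\cS_r(n,n,p)$ is the image of a cubic map in $r(2n+p)$ variables. For large $n$ this is at most $\sigma M$ variables, where $\sigma=1-\epsilon/p$. For an integer $C$, the polynomials of degree at most $CM$ form a space of dimension at least $C^M$. Their pullbacks lie in a space of dimension at most $(3+9C/\sigma)^{\sigma M}$. Since $\sigma<1$, the second number is the smaller one when $C$ is a large constant. Some nonzero polynomial therefore pulls back to~0. \qed

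\section{Reduction from hidden zero blocks} \label{sec:reduction}

\subsection{Block diagonal tensors}

A single generic tensor of format $b\times b\times p$ has rank about $pb/2$. The next lemma shows that the cost per block falls to about $2b$ when many blocks share their third factor.

\begin{lemma} \label{lem:leibniz}
Let $|K|\geq d+2$ and $N\leq\binom{p+d-1}{d}$. Suppose that the $p$ slices of a tensor $T$ are block diagonal, with $N$ blocks of size $b$. Then
$$\rk T\leq b\Bigl(N+\binom{p+d}{d+1}\Bigr).$$
\end{lemma}
\begin{proof}
Let $T^\nu_k$ be the $\nu$-th block of the $k$-th slice. The inputs are $z\in K^p$ and $x^1,\ldots,x^N\in K^b$. We must obtain the vectors $\sum_kz_kT^\nu_kx^\nu$ as linear combinations of few products, each product being a linear form in $z$ times a linear form in the~$x^\nu$.

Consider homogeneous polynomials in new variables $\tau=(\tau_1,\ldots,\tau_p)$. Since $|K|\geq d+2$, evaluations at points of $K^p$ span the dual of the space of forms of degree $d$, and likewise in degree $d+1$. Choose points $\tau^1,\ldots,\tau^N$ whose evaluations are independent in degree $d$. Interpolation gives a vector $x(\tau)$ of $b$ forms of degree $d$ such that $x(\tau^\nu)=x^\nu$. It depends linearly on the~$x^\nu$.

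Set $f(\tau)=\sum_kz_k\tau_k$. The Leibniz rule gives $z_kx=\partial_k(fx)-f\,\partial_kx$. Hence
$$\sum_kz_kT^\nu_kx^\nu=\sum_kT^\nu_k\,\partial_k(fx)(\tau^\nu)-f(\tau^\nu)\sum_kT^\nu_k\,\partial_kx(\tau^\nu).$$
The first sum is linear in the coefficients of $fx$. These coefficients are in turn linear in the values of $fx$ at $\binom{p+d}{d+1}$ suitable points, and each value costs $b$ products. The second term costs $b$ products for each $\nu$.
\end{proof}

Given $N\geq 2$, let $d$ be the least integer allowed by the lemma. Then $d<N$, and
$$\frac{1}{N}\binom{p+d}{d+1}\leq\frac{(p+d)(p+d-1)}{d(d+1)}.$$
The right-hand side tends to 1 as $N \to \infty$. We can therefore fix $a\geq1$, depending only on $p$ and $\epsilon$, with the following property. Over a field with more than $2^a$ elements, a block diagonal tensor of format $B\times B\times p$ with $2^a$ equal-sized blocks has rank at most $(2+\epsilon/4)B$.

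\subsection{Setting up the hybrid argument}

We choose the remaining constants in this order:
$$\theta=\frac\epsilon{4pa},\qquad\kappa=\lceil1/\theta\rceil,\qquad j \text{ such that } \kappa2^{-j}\leq\frac\theta2,$$
$$\delta=\frac{\theta}{2(3\kappa j+4)},\qquad\eta=\frac{\epsilon}{6\cdot2^{a+j}\kappa!},\qquad q=\lceil16p/\eta^2\rceil.$$
Let $P$, $n$ and $m$ be as in Theorem~\ref{th:projection}. Let $B$ be the least multiple of $2^{a+j}\kappa!\,m$ that is at least $n$. Then
$$B\leq(1+\epsilon/6)n,\qquad pB^2/m^2\leq q,\qquad |K|>n\geq2^a.$$
We argue by contradiction. For the rest of Section~\ref{sec:reduction} we assume:
\begin{itemize}
\item[$(*)$] Every affine projection of $P$ that vanishes on $\cZ(m,q,\delta)$ is zero.
\end{itemize}
By adding dummy matrices, $(*)$ also holds with any $q'\leq q$ in place of $q$.

For $b,c\leq B$, let $\cT(b,c)=M_{b,c}(K)^p$. Matrix operations on tuples are performed slice by slice. For a subset $\cX\subseteq\cT(b,c)$ and a real number $\rho\geq0$, set
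$$\cX^{[\rho]}=\{gTh+E :\ T\in\cX,\ g\in GL_b,\ h\in GL_c,\ \rk E_k\leq\rho\text{ for all }k\}.$$
We write $\cX\to_\rho\cY$ if every affine projection of $P$ that vanishes on $\cX^{[\rho]}$ also vanishes on $\cY$.

\begin{lemma} \label{lem:rules}
The following rules hold.
\begin{itemize}
\item[(i)] If $\cX\to_\rho\cX'$ and $\cX'\to_{\rho'}\cX''$, then $\cX\to_{\rho+\rho'}\cX''$.
\item[(ii)] Let $\cY$ be the set of block lower triangular tuples, or of block diagonal tuples, that satisfy given conditions on the individual diagonal blocks. Suppose that one diagonal block is unconstrained and has size $b\times c$. Let $\cY'$ be the subset of $\cY$ where this block lies in $\cX$. If $\cX\to_\rho\cT(b,c)$, then $\cY'\to_\rho\cY$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), let $Q$ vanish on $\cX^{[\rho+\rho']}$. Fix $g$, $h$ and a tuple $E$ with slices of rank at most $\rho'$. The affine projection $T\mapsto Q(gTh+E)$ vanishes on $\cX^{[\rho]}$, and hence on $\cX'$. So $Q$ vanishes on $\cX'^{[\rho']}$, and hence on $\cX''$.

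For (ii), let $Q$ vanish on $\cY'^{[\rho]}$, and fix all blocks except the unconstrained one. Suppose that this block equals $gWh+E$, where $W\in\cX$ and the slices of $E$ have rank at most $\rho$. Factoring out $\diag(I,g,I)$ and $\diag(I,h,I)$ shows that the whole tuple lies in $\cY'^{[\rho]}$. Thus $Q$, as a function of this block, vanishes on $\cX^{[\rho]}$. It therefore vanishes on $\cT(b,c)$.
\end{proof}

Let $\Tri_i(b,c)$ be the set of block lower triangular tuples with $2^i$ diagonal blocks, each of size $b/2^i\times c/2^i$. Let $\Diag_i(b,c)$ be the subset of block diagonal tuples.

\begin{lemma} \label{lem:triangular}
If $b$ and $c$ are multiples of $2^im$, then $\Tri_i(b,c)\to_{i\delta(b+c)}\cT(b,c)$.
\end{lemma}
\begin{proof}
First let $i=1$. Cutting every slice into $m\times m$ blocks identifies $\cT(b,c)$ with $M_m(K)^{q'}$ for some $q'\leq q$. Suppose that these blocks form a point of $\cZ(m,q',\delta)$, with subspaces $X$ and $Y$. Then $y^TT_kx=0$ for all $x\in X^{c/m}$ and $y\in Y^{b/m}$.

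These two subspaces have dimensions at least $(1/2-\delta)c$ and $(1/2-\delta)b$. In suitable bases, the top right quarter of every slice therefore vanishes outside at most $\delta b$ rows and $\delta c$ columns. So $T$ lies in $\Tri_1(b,c)^{[\delta(b+c)]}$, and the claim follows from~$(*)$.

To pass from $i$ to $i+1$, apply the first case to the $2^i$ diagonal blocks one at a time. By Lemma~\ref{lem:rules}, each block adds $\delta(b+c)/2^i$ to the index of the arrow.
\end{proof}

\subsection{From triangular to diagonal}

Let $b\leq B/2$ be a multiple of $2^j\kappa!\,m$. Consider the tuples
\begin{equation} \label{eq:SYH}
\begin{pmatrix}S&0\\ Y&H\end{pmatrix},\qquad S,Y,H\in\cT(b,b).
\end{equation}
For $1\leq k\leq\kappa$, let $\Col_k$ be the set of those in which $Y$ vanishes outside its first $b/k$ columns. Let $\Row_k$ be the set of those in which $Y$ vanishes outside its first $b/k$ rows. The following lemma is the main step of the reduction.

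\begin{lemma} \label{lem:zigzag}
Let $1\leq k<\kappa$ and $\rho=(3j\delta+2^{-j})b$. Then $\Row_{k+1}\to_\rho\Col_k$ and $\Col_{k+1}\to_\rho\Row_k$.
\end{lemma}
\begin{proof}
Transposing~(\ref{eq:SYH}), and then exchanging the two block rows and the two block columns, swaps $\Row_k$ with $\Col_k$. This map is linear, so it is enough to prove the first statement.

Let $Q$ be an affine projection of $P$ that vanishes on $\Row_{k+1}^{[\rho]}$. Fix $S$, and set $c=b+b/k$. Write a tuple $W\in\cT(b,c)$ as $W=(Y'\,|\,H)$, where $Y'$ has $b/k$ columns. Let $T(W)$ be the tuple~(\ref{eq:SYH}) with $Y=(Y'\,|\,0)$. We must show that $Q(T(W))=0$ for all $W$. By Lemma~\ref{lem:triangular}, we may assume that
$$W=gW_0h+E,\qquad W_0\in\Tri_j(b,c),$$
where the slices of $E$ have rank at most $3j\delta b$.

Let $i=\lceil2^j/(k+1)\rceil$. The last $i$ block columns of $W_0$ are supported on its last $i$ block rows. They contain at least $c/(k+1)=b/k$ columns. So there is a subspace $X\subseteq K^c$ of dimension $b/k$ that every slice of $W_0$ maps into a common subspace of dimension at most $b/(k+1)+b/2^j$.

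Suppose first that $X\cap h(\{0\}\times K^b)=0$. Then $h^{-1}X=\{(x,Rx) : x\in K^{b/k}\}$ for some matrix $R$. Write $gW_0h=(Y'\,|\,H)$. The columns of all the slices of $Y'+HR$ then lie in a common subspace of dimension at most $b/(k+1)+b/2^j$. Moreover,
$$T(gW_0h)\begin{pmatrix}I&0\\ (R\,|\,0)&I\end{pmatrix}=\begin{pmatrix}S&0\\ (Y'+HR\,|\,0)&H\end{pmatrix}.$$
After a change of basis in the last $b$ rows, the right-hand side differs from a point of $\Row_{k+1}$ in at most $b/2^j$ rows. Adding the contribution of $E$, we find that $T(W)\in\Row_{k+1}^{[\rho]}$. Hence $Q(T(W))=0$.

It remains to remove the condition on $h$. That condition is the nonvanishing of a nonzero polynomial $\chi(h)$ of degree $b$. For fixed $g$, $W_0$ and $E$, the product
$$\chi(h)\cdot\det(h)\cdot Q(T(gW_0h+E))$$
vanishes at every $h\in M_c(K)$. Its degree is at most $\deg P+3b$, which is less than $|K|$. So the product is the zero polynomial, and therefore its last factor is zero.
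\end{proof}

\begin{proposition} \label{prop:diagonal}
For $b$ as above, $\Diag_1(2b,2b)\to_{2\theta b}\cT(2b,2b)$.
\end{proposition}
\begin{proof}
The set $\Row_\kappa$ is contained in $\Diag_1(2b,2b)^{[b/\kappa]}$. Lemma~\ref{lem:zigzag} gives a chain
$$\Row_\kappa\to_\rho\Col_{\kappa-1}\to_\rho\Row_{\kappa-2}\to_\rho\cdots$$
that ends at $\Row_1=\Col_1=\Tri_1(2b,2b)$. By Lemma~\ref{lem:triangular}, we have $\Tri_1(2b,2b)\to_{4\delta b}\cT(2b,2b)$. The indices of all these arrows add up to at most
$$\bigl(1/\kappa+\kappa2^{-j}+(3\kappa j+4)\delta\bigr)b\leq2\theta b. \qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{th:projection}}

Apply Proposition~\ref{prop:diagonal} to the diagonal blocks one at a time, using Lemma~\ref{lem:rules}. This gives $\Diag_{i+1}(B,B)\to_{\theta B}\Diag_i(B,B)$ for $0\leq i<a$. Hence
$$\Diag_a(B,B)\to_{a\theta B}\cT(B,B).$$
By the choice of $a$ and $\theta$, every tensor in $\Diag_a(B,B)^{[a\theta B]}$ has rank at most
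$$(2+\epsilon/4)B+pa\theta B\leq(2+\epsilon/2)(1+\epsilon/6)n\leq(2+\epsilon)n.$$
Let $Q$ be the polynomial on $\cT(B,B)$ obtained by applying $P$ to the top left corners of size $n$. It vanishes on all these tensors, and hence on all of $\cT(B,B)$. This is impossible, since $P\neq0$ and $\deg P<|K|$. Assumption~$(*)$ is therefore false. \qed

\section{Oil and vinegar} \label{sec:uov}

\subsection{A distinguisher}

Fix $p$ and $\epsilon$, take $q$, $\delta$ and $\eta$ from Theorem~\ref{th:projection}, and set $\delta'=\delta/(2q+1)$.

\begin{proposition} \label{prop:distinguisher}
Let $F$ be a finite field of odd characteristic. Let $P$ be a polynomial over $F$, of degree $D$ and circuit size $s$. Assume that $P$ is an equation for $\cS_r(n,n,p)$ over $\overline F$, where $r\geq(2+\epsilon)n$. Let $e$ satisfy $|F|^e\geq9nD$, and let $m\in[\eta n/2,\eta n]$ be an integer.

There is a Boolean circuit, of size polynomial in $s$, $n$ and $e\log|F|$, that takes as input $(2q+1)e$ quadratic forms in $m$ variables over $F$ and has the following properties:
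\begin{itemize}
\item[(i)] It outputs 0 whenever the forms vanish on a common subspace of dimension at least $(1/2-\delta')m$.
\item[(ii)] It outputs 1 on at least two thirds of all inputs.
\end{itemize}
\end{proposition}
\begin{proof}
Let $K$ be the extension of $F$ of degree $e$. Split the input forms into groups of $e$, and combine each group using a basis of $K$ over $F$ as coefficients. This gives $2q+1$ forms over $K$. Denote their symmetric matrices by $S_0$ and $S_k,S'_k$ for $1\leq k\leq q$. These matrices are uniformly distributed if the input is. They vanish on $O\otimes K$ if the input forms vanish on $O$.

Theorem~\ref{th:projection} gives an affine projection $Q$ of $P$ that is an equation for $\cZ(m,q,\delta)$ over $K$. Set
$$A_k=S_k\adj(S_0)S'_k,\qquad \tilde Q=\det(S_0)\,Q(A_1,\ldots,A_q).$$
The circuit outputs 1 if $\tilde Q\neq0$, and 0 otherwise.

To prove (i), let $O\subseteq K^m$ be a subspace of dimension $o\geq(1/2-\delta')m$ on which all the forms vanish. We may assume that $S_0$ is invertible. The subspaces $S_0O$ and $S'_kO$ lie in the annihilator of $O$, and $S_0O$ has codimension $m-2o$ in this annihilator. Hence the subspace
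$$X=\{x\in O : S'_kx\in S_0O\text{ for all }k\}$$
has dimension at least $o-q(m-2o)\geq(1/2-\delta)m$. For $x\in X$ we have $\adj(S_0)S'_kx\in O$. So $y^TA_kx=0$ for all $y\in O$. Thus $(A_1,\ldots,A_q)\in\cZ(m,q,\delta)$, and $\tilde Q=0$.

To prove (ii), note that a diagonalisable matrix is a product of two symmetric ones:
$$g\Lambda g^{-1}=(g\Lambda g^T)(g^{-T}g^{-1}).$$
Taking $S_0=I$, we see that the tuples $(A_1,\ldots,A_q)$ are dense over $\overline F$. Hence $\tilde Q$ is a nonzero polynomial. Its degree is at most $m+(m+1)D\leq3nD\leq|K|/3$, and the Schwartz--Zippel lemma concludes the proof.
\end{proof}

\begin{remark} \label{rem:small}
Suppose that $F$ is fixed and $D=2^{o(n)}$. We can then take $e=o(n)$, so the distinguisher reads fewer forms than a public key contains. The security of UOV over one small field of odd order therefore excludes efficient equations of subexponential degree over that field. Since $m=\Theta(n)$, exponential security gives an exponential lower bound on their circuit size.
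\end{remark}

\subsection{Proof of Theorem~\ref{th:hard}}

We may assume that $\epsilon\leq1$. For (i), by Lemma~\ref{lem:dictionary} it is enough to consider tensors. Let $P$ be an equation for $\cS_r(n,n,p)$ with a constant-free circuit of size $s$. We may assume that $s\geq n$ and that $n$ is large.

The degree of $P$ is at most $2^s$, and its coefficients are integers of absolute value at most $2^{2^s}$. A nonzero coefficient thus has at most $2^s$ prime factors. So some prime $\ell\in[2^{3s},2^{3s+1}]$ does not divide it, and $P$ is nonzero modulo $\ell$. The identity $P(UD_1V,\ldots,UD_pV)=0$ holds over $\mathbb{Z}$, and hence modulo $\ell$.

Proposition~\ref{prop:distinguisher} now applies with $F=\mathbb{F}_\ell$ and $e=1$. If $s$ is polynomial in $n$, it contradicts the UOV assumption with parameter $\delta'$.

For (ii), append to the algorithm a verification of its output. Check the top left corners and the commutation relations, and check that the minimal polynomial of each matrix is coprime to its derivative. The resulting algorithm is efficient. It accepts a generic point of $\cE_r(n,p)$, and it rejects every tuple outside $\cE_r(n,p)$.

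The set $\cE_r(n,p)$ is not dense for large $n$. Otherwise $\cS_r(n,n,p+1)$ would be dense as well, and this requires $r(2n+p+1)\geq(p+1)n^2$. So the algorithm rejects a generic tuple. Lemma~\ref{lem:trees} gives an equation that contradicts~(i).

Part (iii) follows from (i) and Lemma~\ref{lem:trees}, applied to the closures of $\cE_r\subseteq\cE_{r+1}$ and of $\cS_r\subseteq\cS_{r+1}$. \qed

\end{document}
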